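\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf Bandwidth Criterion for the Mott-Hubbard Gap}
\centerline{\bf in the Half-Filled Hubbard Model}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vspace{0.5cm}

The Mott-Hubbard gap of the half-filled Hubbard model is studied rigorously for arbitrary finite-range hopping in any finite dimension $D$. Let $W$ be the bandwidth and $n$ the largest number of sites in a cube whose side is the hopping range. We prove that the gap lies between $U-CW$ and $U+W$ whenever $U\ge CW(\log 2n)^{2D+4}$, where $C$ depends only on $D$. The bound is uniform in the volume and assumes nothing about the spin state. The previous rigorous bound uses the absolute values of the hopping amplitudes, and it needs $U$ of order $qt$ at coordination number $q$. For frustrated hopping $\pm t$ with $W$ of order $\sqrt q\,t$, we obtain a hard gap down to $U$ of order $\sqrt q\,t$, up to the logarithmic factor. This is the scale predicted by the continued fraction and large-d approaches.

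\vspace{1cm}

In Hubbard's picture of the metal-insulator transition[1], a half-filled band splits in two when the repulsion $U$ exceeds a multiple of the bandwidth. With $q$ neighbors and hopping $t$, the scale that enters at large $q$ is $\sqrt q\,t$[2,3]. Hong and Kee[4] made this explicit by summing a continued fraction for the Green's function. For the paramagnetic ground state they found a gap $U-4\sqrt q\,t$ in the density of states (DOS), closing at $U_c=4\sqrt q\,t$. Their calculation decouples the static correlations and truncates the coefficients of the fraction. The large-d approach[5] gives the same scale, with $U_c\approx5.8\sqrt q\,t$ for a semicircular band[6]. That theory describes the limit $q\to\infty$, for instance with hopping of random sign, and it does not control a lattice of finite $q$.

Outside one dimension[7], a gap was proved only recently. Grover[8], using a winding-number argument related to that of Ref.~[9], showed that on any graph the gap is at least
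\begin{equation}
2\sqrt{(U/2-W_1)^2-2W_1^2}\qquad\mbox{if}\quad U>2(1+\sqrt2)W_1 .
\end{equation}
Here $W_1$ is the norm of the matrix of {\it absolute values} of the hopping amplitudes. On a regular lattice $W_1=qt$ whatever the signs, so Eq.~(1) misses the scale $\sqrt q\,t$ by a factor $\sqrt q$.

In this Letter we replace $W_1$ by the true bandwidth, at the cost of a logarithm. We first show that every order of the strong-coupling expansion is bounded by a power of the bandwidth. We then carry the expansion to logarithmic order and derive a local energy inequality with a small error per site. Such an error would still swamp the gap in a large system, and we remove it by a Peierls argument in space-time. Finally we compare the result with those of Refs.~[4,8].

Let $\Lambda$ be a finite set of sites, grouped into cells indexed by points of $\mathbb Z^D$, with at most $n$ sites in a cell. The distance between two sites is the maximum-norm distance between their cells. The model is
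\begin{equation}
H=T+U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad
T=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma},
\end{equation}
where $h$ is any Hermitian matrix with $h_{xy}=0$ at distances larger than 1. Hopping of range $R$ on a cubic lattice corresponds to $n=R^D$. A torus is included by folding it onto a box, which multiplies $n$ by at most $2^D$. The bandwidth $W$ is the largest eigenvalue of $h$ minus the smallest.

Let $E_N$ be the lowest energy with $N$ electrons, and put $\mu_+=E_{|\Lambda|+1}-E_{|\Lambda|}$ and $\mu_-=E_{|\Lambda|}-E_{|\Lambda|-1}$. By the spectral representation, the DOS of every half-filled ground state vanishes for $\mu_-<\omega<\mu_+$. The gap is $\Delta=\mu_+-\mu_-$.

\medskip
\noindent{\bf Theorem.} {\it There is a constant $C$, depending only on $D$, such that
\begin{equation}
U\ge CW(\log 2n)^{2D+4}\quad\mbox{implies}\quad U-CW\le\Delta\le U+W .
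\end{equation}
Moreover, all grand-canonical ground states are half filled on an open interval of chemical potentials of length $U-CW$.}
\medskip

The case $W=0$ is trivial. Otherwise we shift and rescale $h$ so that $W=2$ and $\|h\|=1$. The upper bound is elementary. In a half-filled ground state, $\sum_{x\sigma}\langle c_{x\sigma}[H,c^\dagger_{x\sigma}]\rangle\le(U+1)|\Lambda|$ and $\sum_{x\sigma}\langle c^\dagger_{x\sigma}[H,c_{x\sigma}]\rangle\le|\Lambda|$. The variational principle then gives $\mu_+\le U+1$ and $\mu_-\ge-1$.

For the lower bound, put $Q_x=\hat n_{x\uparrow}+\hat n_{x\downarrow}-1$ and $\nu_x=Q_x^2$, and call $x$ {\it charged} if $\nu_x=1$. With $Q=\sum_xQ_x$ and ${\cal N}=\sum_x\nu_x$, the Hamiltonian differs by a multiple of $Q$ from
\begin{equation}
H_\mu=\tfrac U2{\cal N}-\mu Q+T .
\end{equation}
We shall prove that the lowest eigenvalue $E$ of $H_\mu$ on the whole Fock space is attained at $Q=0$ for $|\mu|\le U/2-C_0$. All constants $C,C_0,C_1,C_2$ depend only on $D$, and $C$ may change from line to line. ``Even'' and ``odd'' refer to fermion parity.

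\medskip
First we bound the sums which appear in the expansion. A {\it diagram} is a connected multigraph with $m$ ordered vertices, loops being allowed. Each edge carries a matrix $M$ on $\ell^2(\Lambda)$ with $\|M\|\le1$. Each vertex $v$ carries operators $O_v(x)$ of norm at most 1, acting on the site $x$ alone. They are odd if the degree of $v$ is odd, and even otherwise. For a labeling $\xi$ of the vertices by {\it distinct} sites, let
\[
G(\xi)=\prod_{{\rm edges}\ (u,v)}M^{uv}_{\xi_u\xi_v}\ \prod_vO_v(\xi_v).
\]
For vertices $a,b$, possibly equal, let $G^{ab}$ be the block matrix whose $(x,y)$ entry is the sum of $G(\xi)$ over $\xi_a=x$, $\xi_b=y$. We claim that
\begin{equation}
\|G^{ab}\|\le(3m)^m .
\end{equation}
The point is that the number of sites does not appear.

We start from a contraction argument of Mingo and Speicher[10], in the following form. Take a connected graph in which every bridge separates $a$ from $b$. Let its vertices carry arbitrary operators $F_v(x)$ of norm at most $N_v$, and suppose that those at different vertices commute or anticommute, with a sign independent of the labels. Sum over all labelings, distinct or not. Then the matrix with row index $\xi_a$ and column index $\xi_b$ has norm at most $\prod_vN_v$. The same holds if further labels are kept as row indices.

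To see this, order the vertices starting from a path from $b$ to $a$, which is a single vertex if $a=b$. The graph with an extra edge $ab$ is 2-edge-connected, so the rest can be added by ears, that is, by paths whose two ends are already present. Insert the interior vertices of each ear just after its earlier end, and direct all edges forward. If the two ends coincide, first split that vertex into two consecutive copies joined by an identity edge. The first copy keeps the operator and the incoming legs, and the second keeps the outgoing legs. Count the column index as an incoming leg and the row indices as outgoing legs. Every vertex then has a leg of each kind, and it acts as
$\sum_x|x\cdots x\rangle\langle x\cdots x|\otimes F_v(x)$,
which has norm at most $N_v$. Every edge acts as $M$ or $M^T$. Up to a sign, our matrix is the composition of these maps, which proves the assertion.

To prove Eq.~(5) we use color coding[11]. Give each site one of $m$ colors, independently and uniformly, and set $O_v(x)=0$ unless $x$ has color $v$. Then $G^{ab}$ is $m^m$ times the average of the colored sum. In the colored sum the labels may be left unrestricted, and different vertices act on disjoint sets of sites. It remains to bound that sum by $3^m$.

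The remaining bridges are controlled by Fermi statistics. For a family $F(x)$ of fixed parity, let $\kappa_F$ be the block matrix with entries $F(x)^\dagger F(y)\pm F(y)F(x)^\dagger$, where the plus sign is taken for odd $F$. Put
\[
\|F\|_*=\max\{\sup\nolimits_x\|F(x)\|,\ \|\kappa_F\|^{1/2}\}.
\]
This quantity has three properties.

(i) A single-site family has $\|O_v\|_*\le\sqrt2$, because $\kappa$ is diagonal.

(ii) If $F$ is odd and $(MF)(x)=\sum_yM_{xy}F(y)$, then $\|MF\|_*\le\|F\|_*$. Indeed $\kappa_{MF}=\bar M\kappa_FM^T$, and its diagonal entries dominate $(MF)(x)^\dagger(MF)(x)$.

(iii) Let $F(y)$ be the sum over the labelings of a 2-edge-connected graph with one given vertex labeled $y$. Let its vertices carry families $F_u$ acting on disjoint sets of sites; several may sit at one vertex. Then $\|F\|_*\le\prod_u(\sqrt2\,\|F_u\|_*)$.

For (iii), the contraction argument bounds $\|F(y)\|$ by $\prod_u\|F_u\|_*$. For two labelings, with operators $F_u$ and $F_u'$, the graded commutator of the two products is
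\[
\prod_uF_u^\dagger F_u'-\prod_u(F_u^\dagger F_u'-\kappa_u),
\]
where $\kappa_u$ is the corresponding entry of $\kappa_{F_u}$. Expanding gives one term for each nonempty set $I$ of families. After the sum over labelings, this term is $\pm A_I^\dagger(\bigotimes_{u\in I}\kappa_{F_u})A_I$. Here $A_I$ is the graph sum with the families in $I$ omitted, their labels as row indices, and $y$ as column index. The contraction argument gives $\|A_I\|\le\prod_{u\notin I}\|F_u\|_*$. Hence $\|\kappa_F\|\le\prod_u2\|F_u\|_*^2$, as required.

Now call a {\it branch} the component, not containing $a$ and $b$, cut off by a bridge that does not separate them. The degrees in a branch add up to an odd number. Its sum $B(y)$, with the vertex at the bridge labeled $y$, is therefore odd. A branch consists of a 2-edge-connected graph with smaller branches attached. Induction with (i)--(iii) gives $\|B\|_*\le(2\sqrt2)^{m'}/\sqrt2$ for a branch of $m'$ vertices. By (ii), each maximal branch together with its bridge can be absorbed into the operator at the vertex where it is attached, with the same bound. The contraction argument applies to the graph that remains and gives at most $(2\sqrt2)^m$. This proves Eq.~(5).

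\medskip
Next we apply Eq.~(5) to commutators of the hopping. Let $X_x^{ss'}=|s\rangle\langle s'|$ be the matrix units at $x$, with $s,s'\in\{0,\uparrow,\downarrow,2\}$. Up to signs, $c^\dagger_{x\sigma}$ and $c_{x\sigma}$ are each a sum of two of them. Thus $T$ is a sum of {\it generators}
\[
\sum_{x\in z,\ y\in z'}h_{xy}A_xA'_y ,
\]
where $z,z'$ are cells at distance at most 1, $A$ is a term of $c_\sigma^\dagger$, and $A'$ is a term of $c_\sigma$. The lexicographically smaller of $z,z'$ is the {\it home} of the generator. A {\it monomial of order $j$} is a nested commutator of $j$ generators, with the home of a designated one of them as its home. It commutes with $Q$, changes ${\cal N}$ by a definite even integer, and is supported within distance $j$ of its home. Its adjoint is, up to sign, a monomial with the same order and home.

We also need a map that removes charges. Let $f:\mathbb Z^D\to(0,1]$ satisfy $|\log f(z)-\log f(z')|\le|z-z'|/L$ with $L\ge1$. Write $f_x$ for its value on the cell of $x$, and put ${\cal N}_f=\sum_xf_x\nu_x$. Define
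\[
\Phi=\prod_x\big[(1-f_x)\,{\rm id}+f_xR_x\big],\qquad R_x(O)=\sum_K K^\dagger OK,
\]
where $K$ runs over $1-\nu_x$, $X_x^{\uparrow0}$ and $X_x^{\uparrow2}$, and the product is taken in any fixed order. The map $\Phi$ is positive and preserves the identity.

On an even product of operators at distinct sites, $R_x$ acts only on the factor at $x$. It leaves $1$, $X^{\uparrow\downarrow}$, $X^{\downarrow\uparrow}$, $X^{\downarrow\downarrow}$ and $X^{\uparrow\uparrow}+\nu$ unchanged, and we call these operators {\it fixed}. It annihilates the twelve matrix units with an index $0$ or $2$, which we call {\it erased}.

Let $Y$ be a linear combination of monomials of order $j$, whose coefficients have absolute sum at most 1 at each home. Let $Y_z$ be the part with home $z$. We claim that, with $b_j=(C_1j)^{3j}$,
\begin{equation}
\|Y_z\|\le nb_j ,
\end{equation}
and that, if all the monomials commute with ${\cal N}$,
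\begin{equation}
|\langle\psi|Y-\Phi(Y)|\psi\rangle|\le b_j\langle\psi|{\cal N}_f|\psi\rangle .
\end{equation}

For the proof, group the terms of a monomial according to which of its $2j$ site labels coincide. There are at most $(2j)^{2j}$ patterns. Disconnected patterns contribute nothing, since even operators on disjoint sites commute. Each connected pattern gives at most $2^{j-1}$ sums $\pm\sum_\xi G(\xi)$, where $G$ is a diagram with at most $j+1$ vertices. The parity condition holds because each end of an edge supplies one odd operator. Every vertex carries a matrix unit and is confined to one cell. Since $\sum_\xi G(\xi)=\sum_xG^{aa}_{xx}$ has at most $n$ terms, Eq.~(5) gives Eq.~(6).

For Eq.~(7), substitute $X^{\uparrow\uparrow}=(X^{\uparrow\uparrow}+\nu)-X^{00}-X^{22}$. This multiplies the number of diagrams by at most $3^{j+1}$ and makes every vertex fixed or erased. The map ${\rm id}-\Phi$ multiplies a diagram by $1-\prod_{v\ {\rm erased}}(1-f_v)$, where $f_v$ is the value on the cell of $v$. This factor vanishes if no vertex is erased.

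Suppose some vertex is erased. Fixed operators commute with $\nu$, and the diagram conserves ${\cal N}$. Hence some erased vertex $a$ has a charged left index, and some erased vertex $b$ has a charged right index. It follows that
$\sum_\xi G(\xi)=\sum_{x,y}\nu_xG^{ab}_{xy}\nu_y$.
By Eq.~(5), its expectation is at most
\[
(3j+3)^{j+1}\Big(\sum_x\|\nu_x\psi\|^2\Big)^{1/2}\Big(\sum_y\|\nu_y\psi\|^2\Big)^{1/2}
\]
in modulus, where $x$ and $y$ run over the cells of $a$ and $b$. The factor from ${\rm id}-\Phi$ is at most $(j+1)e^j\sqrt{f_af_b}$. Each cell occurs for at most $(2j+1)^D$ homes, so summing gives Eq.~(7).

\medskip
We now perform a Schrieffer-Wolff transformation[12], arranged so that all supports remain strictly finite. Let $k\ge1$ be an integer and suppose that $U\ge Ck^{2D+4}$. We shall construct a unitary operator, commuting with $Q$, which transforms $H_\mu$ into
\begin{equation}
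\tilde H=\tfrac U2{\cal N}-\mu Q+\sum_zZ_z+\sum_zV_z .
\end{equation}
The terms $Z_z$ and $V_z$ commute with $Q$ and are supported within a distance $\ell\le Ck^{D+2}$ of $z$. Each $Z_z$ commutes with ${\cal N}$. With $Z=\sum_zZ_z$,
\begin{equation}
\|Z_z\|\le Cn,\qquad \|V_z\|\le Cne^{-k},\qquad Z-\Phi(Z)\ge-C{\cal N}_f .
\end{equation}

Put $\rho=8e^2C_1^3k^3$, so that
\begin{equation}
b_j\rho^{1-j}\le(C_1j)^3e^{-2(j-1)}\qquad(j\le2k).
\end{equation}
For a formal combination $Y$ of monomials, let $|Y|$ be the maximum over homes of $\sum|{\rm coefficient}|\,\rho^{\rm order}$. If $S$ and $Y$ contain orders at most $k$, then $|[S,Y]|\le\Gamma|S||Y|$ with $\Gamma=(4k+1)^D$. Here each new monomial takes the home of its factor from $Y$. We start from ${\cal N}/2+Y_0$, where $Y_0=T/U$ and $|Y_0|\le C\rho/U$. Our combinations $Y$ will always be invariant under taking adjoints term by term.

Suppose that all monomials of $Y$ of order less than $j$ conserve ${\cal N}$. Let $P$ consist of the nonconserving monomials of order $j$ whose homes lie in one residue class modulo $2k+1$ in each coordinate. Form $S$ by multiplying each term of $P$ by 2 and dividing by its change of ${\cal N}$. Then $S^\dagger=-S$, $|S|\le|P|$ and $[S,{\cal N}/2]=-P$, so
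\[
e^S(\tfrac12{\cal N}+Y)e^{-S}=\tfrac12{\cal N}+e^SYe^{-S}-\int_0^1e^{uS}Pe^{-uS}\,du .
\]
The parts of $S$ with different homes have disjoint supports. Conjugation by $e^{uS}$ therefore enlarges a support by at most $2k$.

Apply Taylor's formula to each monomial on the right, stopping at the first term of order greater than $k$. The remainder is an average of unitary conjugates of that term, whose order is at most $2k$. We set it aside, and in later steps we only conjugate it. This step removes $P$ and creates only orders greater than $j$. If $\Gamma|Y|\le1$, the new terms, including those set aside, have total size at most $2(e^{\Gamma|Y|}-1)|Y|\le4\Gamma|Y|^2$.

After $J=k(2k+1)^D$ steps, all orders up to $k$ conserve ${\cal N}$. Our assumption on $U$ ensures $16J\Gamma|Y_0|\le1$. By induction, $|Y|\le2|Y_0|$ at every step, and the terms set aside have total size at most $|Y_0|$. Multiply by $U$, call the final combination $Z$, and let $V_z$ collect the terms set aside with home $z$. We may take $\ell=2k(J+1)$. At each home, the coefficients of order $j$ have absolute sum at most $C\rho^{1-j}$. Equations (6), (7) and (10) now give Eq.~(9).

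Since $\tilde H\ge E$, positivity gives $\Phi(\tilde H)\ge E$, and hence $\tilde H-E\ge\tilde H-\Phi(\tilde H)$. The atomic terms contribute at least $(U/2-|\mu|){\cal N}_f$ to the right side. Also $\|V_z-\Phi(V_z)\|$ is at most $2\|V_z\|$ times the sum of $f_x$ over the support of $V_z$. Fix $C_0$ to exceed the last constant in Eq.~(9) by 1. For $|\mu|\le U/2-C_0$ and $L\ge\ell$ we obtain the local inequality
\begin{equation}
\tilde H-E\ \ge\ {\cal N}_f-Cp^2e^{-k}\sum_zf(z),\qquad p=n\ell^{D+1}.
\end{equation}

\medskip
It remains to turn Eq.~(11) into an exact statement. We first show that it survives exponential weights of the Combes-Thomas type[13]. Set
\[
e^\theta=Ap^{D+2},\qquad L=\lceil C_2p\,\theta\rceil,\qquad\tau=6\theta ,
\]
where $C_2\ge4$ and $A\ge e$ will be chosen in that order. Tile $\mathbb Z^D$ by {\it blocks} of $L^D$ cells. For a block $b$, let $P_b$ project onto the states with no charged site in $b$, and put
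\[
g_b=\max_x\varphi_b(x)\nu_x,\qquad\varphi_b(x)=\max\{0,\,1-{\rm dist}(x,b)/L\}.
\]
Thus $0\le g_b\le1$, and $g_b=1$ on the range of $1-P_b$. Let ${\cal B}$ be a set of blocks at mutual distances greater than $3L$, and let $F=\sum_{b\in\cal B}\theta_bg_b$ with $0\le\theta_b\le\theta$. We claim that
\begin{equation}
{\rm Re}\,(e^{-F}\tilde He^F)-\tfrac16\sum_{b\in\cal B}g_b\ \ge\ E-Cp^2e^{\theta-k}L^D|{\cal B}| .
\end{equation}

This is clear if ${\cal B}$ is empty. Otherwise use Eq.~(11) with $f(z)=\exp[-{\rm dist}(z,\bigcup{\cal B})/L]$, for which $\sum_zf(z)\le CL^D|{\cal B}|$. We have $\sum_bg_b\le e\,{\cal N}_f$, so the second term in Eq.~(12) costs at most ${\cal N}_f/2$. The atomic terms commute with $F$. Each $Z_z$ or $V_z$ is affected by at most one $g_b$, and each $g_b$ affects at most $CL^D$ of them. The terms $V_z$ therefore change by at most $Cne^{\theta-k}L^D|{\cal B}|$ in total.

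For $Z_z$, let $\Pi_z$ project onto the states with a charged site within distance $\ell$ of $z$. It commutes with $Z_z$. Define $g_b'$ as $g_b$, but with $\varphi_b(x)$ replaced by $\varphi_b(z)$ at those sites. Then $g_b'$ commutes with $Z_z$, and $|g_b-g_b'|\le(\ell/L)\Pi_z$. Consequently $e^{-F}Z_ze^F-Z_z$ acts within the range of $\Pi_z$ and has norm at most $Cn\theta\ell/L$. The sites involved have $f_x\ge e^{-2}$, and each belongs to at most $C\ell^D$ such terms. The total cost is at most $(Cp\,\theta/L){\cal N}_f$, which is less than ${\cal N}_f/2$ for large $C_2$. This proves Eq.~(12).

Now take $\beta=M\tau$ with $M\ge4$ even. Expand ${\rm Tr}\,Qe^{-\beta\tilde H}$ in periodic paths of occupation configurations. The expansion converges absolutely at finite $\Lambda$. A {\it box} is a block times one of the $M$ closed time slabs of length $\tau$. For a given path, put $\chi_c=1$ if the box $c$ never contains a charged site, and $\chi_c=0$ otherwise. Two boxes are adjacent if their block and slab indices all differ by at most 1, time being cyclic.

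Let $\gamma$ be a connected component of the boxes with $\chi_c=0$, and let $Q_\gamma$ be the charge in its boxes at a given time. This charge is conserved. A jump changes $Q_x$ only within a set of diameter $2\ell\le L$, and each such site is charged before or after the jump. All of them therefore lie in one component. At a slab boundary, a charged site lies in two adjacent boxes of one component. Hence $Q_\gamma=0$ unless $\gamma$ meets all $M$ slabs. As in Refs.~[8,9], we write the total charge as a sum over the objects that wind around the time circle:
\begin{equation}
{\rm Tr}\,Qe^{-\beta\tilde H}=\sum_\gamma\ \sum_{\rm paths}({\rm weight})\;Q_\gamma\prod_{c\in\gamma}(1-\chi_c)\prod_{c\in\partial\gamma}\chi_c .
\end{equation}
Here $\gamma$ runs over connected sets of boxes meeting every slab, and $\partial\gamma$ is the outer boundary.

Fix $\gamma$. Classify its boxes by their block indices modulo 4 and their slab index modulo 2. The largest class $\gamma_0$ has $|\gamma_0|\ge|\gamma|/(2\cdot4^D)$. Put the origin of time at the start of a slab with the parity of $\gamma_0$, and evaluate $Q_\gamma$ there. Then expand the factors $1-\chi_c$ for $c\notin\gamma_0$. This gives at most $2^{|\gamma|}$ terms, in which those boxes are either unconstrained or free of charges.

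For $c\in\gamma_0$, with block $b$, decompose $1-\chi_c$ according to the first time $s_c$ at which the box contains a charge. Either $s_c$ is the start of the slab and we insert $1-P_b$, or we insert $-(1-P_b)\tilde HP_b$ and integrate $s_c$ over the slab. The latter operator has norm at most $CnL^D$ and is supported within distance $2\ell$ of $b$. The block is free of charges from the start of the slab until $s_c$, and the box imposes no constraint afterwards.

For fixed times $s_c$, the sum over paths is now the trace of $Q_\gamma$ times a time-ordered product. The product consists of these insertions and of propagators $Pe^{-sP\tilde HP}P$, where each $P$ is a product of projectors $P_b$. To bound its norm, let it act on a vector, giving $\phi(s)$ at time $s$. Put $\psi(s)=e^{-F(s)}\phi(s)$, where each $c\in\gamma_0$ contributes
\[
[\theta-(s-s_c)/6]\,g_b\qquad\mbox{for }s_c\le s\le s_c+\tau
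\]
to $F(s)$. By the choice of $\gamma_0$, weights that are present together belong to blocks more than $3L$ apart. All of them have ended by time $\beta$.

Between insertions, $P$ commutes with $F$, so
\[
\tfrac12\frac{d}{ds}\|\psi\|^2=-\langle\psi|\,{\rm Re}\,(e^{-F}\tilde He^F)+\dot F\,|\psi\rangle ,
\]
and Eq.~(12) bounds the right side. Each insertion commutes with the weights already present. Its range lies in that of $1-P_b$, so switching on its own weight multiplies $\psi$ by $e^{-\theta}$. After integration over the $s_c$, the norm of the product is therefore at most $e^{-\beta E}\delta^{|\gamma_0|}$, where
\begin{equation}
\delta=(1+CnL^D\tau)\,e^{-\theta}\,\exp\big(Cp^2e^{\theta-k}L^D\tau\big).
\end{equation}

The factor in front of the last exponential is at most $C\theta^{D+1}/(Ap)$. It can be made as small as we wish, uniformly in $p$, by taking $A$ large in terms of $D$. Once $A$ is fixed, the last exponent is at most $Cp^{2D+5}e^{-k}$. Since $p\le Cnk^{(D+1)(D+2)}$, it is at most 1 for $k=\lceil C\log2n\rceil$ with $C$ large. With this $k$, the requirement $U\ge Ck^{2D+4}$ is the hypothesis of the Theorem. We choose $A$ so that $2e\cdot3^{D+1}\delta^{1/(2\cdot4^D)}\le\frac12$.

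There are at most $(e\cdot3^{D+1})^s$ connected sets of $s$ boxes through a given box. Every contributing $\gamma$ contains one of at most $|\Lambda|$ boxes of the first slab, and $\|Q_\gamma\|\le|\Lambda|$. Equation (13) thus gives
\begin{equation}
e^{\beta E}\,\big|{\rm Tr}\,Qe^{-\beta H_\mu}\big|\le|\Lambda|^24^{|\Lambda|}\sum_{s\ge M}2^{-s}.
\end{equation}
Letting $M\to\infty$ at fixed $\Lambda$, we find that $Q$ has zero trace on the ground space of $H_\mu$. For all but finitely many $\mu$ this space lies in a single charge sector, which must be $Q=0$. By continuity, $E$ is attained at $Q=0$ for all $|\mu|\le U/2-C_0$. In the interior of this interval no other sector can then be degenerate with it. Hence $\Delta\ge U-2C_0=U-C_0W$, and the Theorem is proved.

\medskip
We now compare with the earlier results. Consider hopping amplitudes $\pm t$ on a lattice with at most $q$ neighbors per site and $n\le q+1$. This includes the graph joining all sites of $\mathbb Z^D$ within range $R$, and the fully connected model. In each of the following cases, $W\le C\sqrt q\,t$.

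(a) Join nearest-neighbor cells of $n=2^s$ sites by $t$ times a Hadamard matrix. This periodic model has $q=2Dn$ and $W\le2\sqrt{2Dq}\,t$ in every volume.

(b) Every bipartite graph of maximum degree $q\ge2$ admits signs with $W\le4\sqrt{q-1}\,t$[14]. This is essentially the value of $U_c$ in Ref.~[4].

(c) Independent uniformly random signs give $W\le6\sqrt q\,t$ with probability at least $1-|\Lambda|e^{-cq}$, for an absolute constant $c>0$[15]. The fully connected case is a standard realization of the large-d theory with a semicircular band[5].

In all three cases the Theorem gives
\begin{equation}
\Delta\ge U-C\sqrt q\,t\qquad\mbox{for}\quad U\ge C\sqrt q\,t\,(\log2q)^{2D+4}.
\end{equation}
This has the form of the Hong-Kee gap, but it holds at finite $q$, in finite dimension, and without approximation. On a regular lattice, Eq.~(1) requires $U>4.8\,qt$ and gives no more than $U-2qt$. The threshold is thus lowered by a factor of order $\sqrt q/(\log2q)^{2D+4}$, and the correction to the atomic gap by a factor of order $\sqrt q$.

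As final remarks, we state what has not been shown. The Theorem is optimal only up to the constant and the logarithm. A diagonal $h$ with entries $\pm W/2$ has $\Delta=U-W$ for $U\ge W$, so neither the threshold nor the correction can be $o(W)$ in general. We do not know whether the logarithm can be removed. Our constants are large, so the gain over Eq.~(1) appears at large $q$. It also requires cancellations among the hopping amplitudes: for the ordinary square or cubic lattice, where $W=2W_1$, Eq.~(1) remains the better bound. Finally, the argument concerns the insulating side. It does not determine the coefficient of $\sqrt q\,t$, the quasi-particle weight, or the order of the transition.

\vspace{1cm}

\noindent [1] J. Hubbard, Proc. Roy. Soc. {\bf A281}, 401 (1964).

\noindent [2] W. F. Brinkman and T. M. Rice, Phys. Rev. B {\bf 2}, 1324 (1970).

\noindent [3] W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324 (1989).

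\noindent [4] J. Hong and H.-Y. Kee, {\it Analytic Treatment of Mott-Hubbard Transition in the Half-Filled Hubbard Model}, arXiv preprint (January 1995).

\noindent [5] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. {\bf 68}, 13 (1996).

\noindent [6] G. Moeller, Q. Si, G. Kotliar, M. Rozenberg, and D. S. Fisher, Phys. Rev. Lett. {\bf 74}, 2082 (1995); R. Bulla, Phys. Rev. Lett. {\bf 83}, 136 (1999).

\noindent [7] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968).

\noindent [8] T. Grover, {\it Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs}, arXiv:2612.19847 (2026).

\noindent [9] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).

\noindent [10] J. A. Mingo and R. Speicher, J. Funct. Anal. {\bf 262}, 2272 (2012).

\noindent [11] N. Alon, R. Yuster, and U. Zwick, J. ACM {\bf 42}, 844 (1995).

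\noindent [12] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B {\bf 37}, 9753 (1988). For local versions with bounds in terms of sums of absolute values, see S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. {\bf 326}, 2793 (2011); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).

\noindent [13] J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).

\noindent [14] A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. of Math. {\bf 182}, 307 (2015).

\noindent [15] A. S. Bandeira and R. van Handel, Ann. Probab. {\bf 44}, 2479 (2016).

\end{document}
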